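\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\icl}{icl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\MM}{\mathbb{M}}

\title[Strongly Minimal Designs]{Strongly Minimal Designs:\\ Universality and Elimination of Imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

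\begin{document}

\begin{abstract}
In a $t$-$(\infty,k,\lambda)$ design, blocks have $k$ points and any $t$ points lie in exactly $\lambda$ blocks. Baldwin and Paolini constructed strongly minimal designs with $t=2$ and $\lambda=1$. We prove that for all $2\le t<k$ and $\lambda\ge1$, every countable strongly minimal theory with the definable multiplicity property is a reduct of continuum many strongly minimal theories of pure $t$-$(\infty,k,\lambda)$ designs. These theories are model complete and eliminate imaginaries. Some of them are flat, which answers a question of Baizhanov in the negative. We also show that a locally modular strongly minimal Steiner $k$-system exists if and only if $k$ or $k-1$ is a prime power.
\end{abstract}

\maketitle

\section{Introduction}

According to Zilber's trichotomy conjecture, a strongly minimal set should be disintegrated, locally modular, or essentially an algebraically closed field. Hrushovski \cite{Hr93} disproved this by amalgamating finite structures along a predimension. Baldwin and Paolini \cite{BP} then found counterexamples among objects familiar from combinatorics. For each $k\ge3$ they built continuum many strongly minimal Steiner systems in which two points determine a block of size $k$. Their theories are model complete and flat. Under an additional hypothesis on the construction, they are shown to have weak elimination of imaginaries.

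We extend this theorem to all design parameters, strengthen its conclusion to full elimination of imaginaries, and show that a strongly minimal design can define a prescribed strongly minimal structure. The results are as follows; Section~\ref{background} has the definitions.

\begin{itemize}
\item \textbf{Theorem~\ref{main}}: Let $2\le t<k$ and $\lambda\ge1$. Every countable strongly minimal theory $T_0$ with the definable multiplicity property (DMP) is a reduct of $2^{\aleph_0}$ strongly minimal, model complete theories of $t$-$(\infty,k,\lambda)$ designs with elimination of imaginaries. Their only relation symbol is the block relation. They are flat if $T_0$ is disintegrated.
\item \textbf{Theorem~\ref{transitive}}: For the same parameters there are flat examples all of whose models are $t$-transitive, with weak elimination of imaginaries. There are also flat examples all of whose models are $2$-transitive, with full elimination of imaginaries. Neither degree of transitivity can be raised.
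\item \textbf{Theorem~\ref{modular}}: A locally modular strongly minimal Steiner $k$-system exists exactly when $k$ or $k-1$ is a prime power. So for $k=15,21,22,34,\dots$ the failure of local modularity in \cite{BP} is unavoidable.
\end{itemize}

For example, there is a strongly minimal Steiner triple system whose triples alone define an algebraically closed field on its points. We have not been able to remove the DMP from Theorem~\ref{main}; see Question~\ref{question}.

Elimination of imaginaries separates our examples from the earlier ones. Baldwin and Verbovskiy \cite{BV} proved that it fails for the theories of \cite{BP} and for Hrushovski's original example. They record as open Baizhanov's question whether a strongly minimal theory in a \emph{finite} vocabulary which eliminates imaginaries must define a field, and they report an example of Verbovskiy in an infinite vocabulary. Corollary~\ref{baizhanov} gives a counterexample with one ternary relation.

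Several other constructions are close to ours. Hrushovski \cite[\S5]{Hr93} obtained a strongly minimal Steiner triple system and highly transitive strongly minimal sets. Baldwin \cite{B2,B3} obtained strongly minimal quasigroups and $2$-transitive systems for $t=2$ and prime power $k$. For general $t$, Evans \cite{Ev} used a predimension to build block-transitive Steiner systems, and Paolini and Quadrellaro \cite{PQ} studied free Steiner systems. Two lectures of Baldwin \cite{B4} have among their announced topics highly transitive block designs and strongly minimal sets with elimination of imaginaries. We have not been able to compare their contents with ours, and we claim no priority for the bare existence of $t$-transitive examples. Finally, Hrushovski's fusion \cite{Hr92} places $T_0$ and a Steiner system on the same universe, but does not make $T_0$ definable from the blocks.

The proof expands $T_0$ by the blocks and by infinitely many relations which code imaginaries, and then recovers all of this from the blocks. The use of codes to collapse over $T_0$ comes from \cite{Hr92}; see also \cite{BMZ}. The counting follows the pattern of \cite{Zi}, and model completeness is obtained by Holland's method \cite{Ho}. Recording a relation in the number of copies of an extension is an idea of Andrews \cite{An}. Andrews and Mermelstein \cite{AM} introduced \emph{unblockable} extensions to make this work over arbitrary bases in the \emph{ab initio} setting. Lemmas~\ref{markers} and~\ref{slim} provide such extensions made of blocks and over an arbitrary $T_0$.

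Section~\ref{background} states the main theorems. Sections~\ref{context} and~\ref{codes} set up the predimension and its primitive extensions. Section~\ref{class} constructs the theories, and Section~\ref{imag} treats imaginaries and flatness. Section~\ref{further} deals with locally modular systems.

\section{Strong Minimality, Designs and Imaginaries}\label{background}

\begin{definition}[Designs in $\tau$]
Let $2\le t<k<\omega$ and $1\le\lambda<\omega$. A \emph{$t$-$(\infty,k,\lambda)$ design} is an infinite set with a family of $k$-element subsets, called \emph{blocks}, such that each $t$-element subset lies in exactly $\lambda$ blocks. We view it as a structure for $\tau=\{R\}$, where $R$ holds of the enumerations of blocks. For $\lambda=1$ it is a \emph{Steiner system} $S(t,k)$. An $S(2,k)$ is a \emph{Steiner $k$-system}.
\end{definition}

For $\lambda=1$ one can use instead the $(t+1)$-ary relation of lying in a common block. It is definable from $R$, and $R$ is quantifier-free definable from it. So all our results, including model completeness, hold in that vocabulary too. For $t=2$ it is the vocabulary of \cite{BP}.

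\begin{definition}
Let $T$ be a complete strongly minimal theory with monster model $\MM$.
\begin{enumerate}[(1)]
\item $T$ has the \emph{DMP} if for each $\varphi(\bar x,\bar y)$ and all $r,n$, the set of $\bar b$ such that $\varphi(\bar x,\bar b)$ has Morley rank $r$ and degree $n$ is definable.
\item $T$ has \emph{elimination of imaginaries} if each $e\in\MM^{\eq}$ is interdefinable with a finite, possibly empty, tuple from $\MM$.
\item $T$ has \emph{weak elimination of imaginaries} if for each $e\in\MM^{\eq}$ there is a finite $B\subseteq\MM$ such that every automorphism fixing $B$ pointwise fixes $e$, and every automorphism fixing $e$ fixes $B$ setwise.
\item $T$ is \emph{flat} if for all finite-dimensional algebraically closed $E_1,\dots,E_n$, writing $E_S=\bigcap_{i\in S}E_i$, we have
\[\dim\Big(\bigcup_iE_i\Big)\le\sum_{S\ne\emptyset}(-1)^{|S|+1}\dim(E_S).\]
\end{enumerate}
\end{definition}

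Morley rank is definable in every strongly minimal theory, so the DMP is a condition on degree. Pure sets, vector spaces and algebraically closed fields satisfy it (see \cite{Hr92}).

\begin{fact}\label{facts}
Let $T$ be a countable complete strongly minimal theory.
\begin{enumerate}[(1)]
\item If $\acl(\emptyset)$ is infinite, then $T$ has weak elimination of imaginaries \cite[Lemma 1.6]{Pi98}.
\item If $T$ is flat, then it is CM-trivial and interprets no infinite group \cite[Lemma 14 and the remark after it]{Hr93}.
\item If $T$ is locally modular and not disintegrated, then it interprets an infinite group \cite[Theorem 5.1.1]{Pi96}.
\item If $T$ is $\forall\exists$-axiomatizable, then it is model complete, by Lindstr\"om's test \cite[Theorem 8.3.4]{Hod}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{main}
Let $2\le t<k$ and $\lambda\ge1$. Let $T_0$ be a complete strongly minimal theory with the DMP in a countable vocabulary. There are $2^{\aleph_0}$ complete $\tau$-theories $T$ such that:
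\begin{enumerate}[(1)]
\item $T$ is strongly minimal and model complete, and its models are $t$-$(\infty,k,\lambda)$ designs;
\item there are parameter-free $\tau$-formulas which define, in every model of $T$, a model of $T_0$ with the same universe;
\item $T$ has elimination of imaginaries;
\item if $T_0$ is disintegrated, then $T$ is flat.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{transitive}
Let $2\le t<k$, $\lambda\ge1$ and $1\le s\le t$. There are $2^{\aleph_0}$ complete, flat, model complete, strongly minimal $\tau$-theories of $t$-$(\infty,k,\lambda)$ designs with weak elimination of imaginaries, such that the automorphism group of every model is $s$-transitive. If $s\le2$, they can be taken to have elimination of imaginaries.
\end{theorem}

Taking a pure set for $T_0$ and using Fact~\ref{facts}(2), we get:

\begin{corollary}\label{baizhanov}
There is a strongly minimal Steiner triple system, in a vocabulary with one ternary relation, which eliminates imaginaries and interprets no infinite group or field.
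\end{corollary}

\begin{remark}\label{sharp}
(1) Take a block through $t$ independent points. Any $t$ of its points have the whole block in their algebraic closure, so they are independent. Thus a strongly minimal design is never disintegrated. By Fact~\ref{facts}, the flat ones are not locally modular and interpret no field, so they violate Zilber's conjecture.

(2) Both bounds in Theorem~\ref{transitive} are optimal. Some $(t+1)$-sets lie in a block and others do not, so $s\le t$ is necessary. In an infinite $3$-transitive structure the setwise stabilizer of a pair $\{a,b\}$ fixes no point, so the pair has no real code.
\end{remark}

\section{The Specific Context}\label{context}

We prove the two theorems together.

\begin{notation}\label{situations}
Fix $t,k,\lambda$, and fix $T_0$ and $s$ in one of two situations.
\begin{enumerate}[(I)]
\item $T_0$ is the theory given in Theorem~\ref{main}, expanded by names for the elements of a countable model, and $s=0$. Naming elements preserves the DMP and disintegration. We Morleyize, so that $T_0$ has quantifier elimination in a countable relational vocabulary $L_0$.
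\item $T_0$ is the theory of an infinite set, $L_0$ is empty, and $1\le s\le t$.
\end{enumerate}
In both situations $T_0$ has weak elimination of imaginaries, so its types over algebraically closed sets are stationary. We write $\rk$ and $\acl_0$ for rank and algebraic closure in $T_0$. Independence, generic types and canonical bases refer to $T_0$ unless we say otherwise. Juxtaposition denotes union.
\end{notation}

\begin{definition}[Shapes]
A \emph{shape} $\sigma$ consists of an arity $k_\sigma$, a number $t_\sigma<k_\sigma$, a group $G_\sigma\le\Sym(k_\sigma)$ and an index $\lambda_\sigma$. We use the following shapes, where $n\ge\max(s,2)$ and $H\le\Sym(n)$ are arbitrary.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{Shape}&\text{Symbol}&k_\sigma&t_\sigma&G_\sigma&\lambda_\sigma\\ \hline
\text{block}&R&k&t&\Sym(k)&\lambda\\ \hline
(n,H)&R_{n,H}&2n&n&H\text{ on the first $n$ places}&1\\ \hline
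\end{array}
\]
Let $L$ consist of $L_0$ and these symbols. Note that always $t_\sigma\ge s$ and $\lambda_\sigma\le\lambda$.

A \emph{structure} is an $L$-structure whose $L_0$-reduct embeds in a model of $T_0$, and in which the relation of each shape $\sigma$ is a $G_\sigma$-invariant set of tuples of distinct points. An \emph{edge} $e$ of shape $\sigma$ is a $G_\sigma$-orbit of such tuples. Its \emph{weight} is $w(e)=k_\sigma-t_\sigma$. When speaking of inclusions and intersections, we identify $e$ with its set of points.

A \emph{frame} of shape $\sigma$ is an injective assignment of points to $t_\sigma$ of the $k_\sigma$ places. An edge of shape $\sigma$ \emph{fills} the frame if one of its tuples extends it.
\end{definition}

We regard each structure as a subset of a large model of $T_0$. It is \emph{closed} if it is $\acl_0$-closed, and \emph{small} if it is closed and of finite rank. The \emph{closure} of a structure $A$ is $\acl_0(A)$, with no edges added. Isomorphisms extend to closures.

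\begin{definition}
For $X,Y\subseteq A$ with $X$ finite, let $w(X/Y)$ be the total weight of the edges contained in $XY$ but not in $Y$. Put
\[\delta(X/Y)=\rk(X/Y)-w(X/Y),\qquad\delta(X)=\delta(X/\emptyset).\]
We call $Y$ \emph{strong} in $A$, written $Y\le A$, if $\delta(X/Y)\ge0$ for all finite $X\subseteq A$. Let $\bK_0$ be the class of structures satisfying:
\begin{enumerate}
\item[(K0)] $\delta(X)\ge\min(|X|,s)$ for every finite $X$;
\item[(K1)] each frame of shape $\sigma$ is filled by at most $\lambda_\sigma$ edges.
\end{enumerate}
\end{definition}

Directly from the definition, $\delta(XX'/Y)=\delta(X/Y)+\delta(X'/XY)$. Also $\delta(X/Y)$ is the infimum of $\delta(X/Y_0)$ over finite $Y_0$ with $X\cap Y\subseteq Y_0\subseteq Y$. These two properties have the usual consequences (cf.\ \cite{Hr92,Zi}), which we use freely.

\begin{fact}\label{basic}
Suppose $\emptyset\le A$ and $Y\le A$, and let $X\subseteq A$ be finite.
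\begin{enumerate}[(1)]
\item The relation $\le$ is transitive. Finite intersections and directed unions of strong subsets of $A$ are strong.
\item $\delta(X)\ge\delta(X\cap Y)$. If $\delta(X/Y)=0$, then $XY\le A$.
\item If $A$ is closed, then $\acl_0(Y)\le A$ and all edges of $\acl_0(Y)$ lie in $Y$.
\item There is a least strong set $\icl(XY)$ containing $XY$, and $\icl(XY)-Y$ is finite.
\item $d(X)=\delta(\icl(X))$ is the dimension function of a pregeometry on $A$, whose closed sets are strong. Moreover $d(X/Y)$ is the minimum of $\delta(X'/Y)$ over finite $X'\supseteq X$.
\end{enumerate}
\end{fact}

A small $D\in\bK_0$ has finitely many edges, so $\delta(D)$ is defined by the same formula. It equals $d(D)$ when $D$ is strong.

\section{Primitive Extensions and Codes}\label{codes}

\begin{definition}\label{code}
A \emph{code} $\alpha$ consists of:
\begin{itemize}
\item distinct variables $\bar x=(x_1,\dots,x_n)$ and $\bar z=(z_1,\dots,z_m)$, with $n\ge1$ and $m\ge0$;
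\item a finite set $\Gamma$ of edges on these variables, each meeting $\bar x$, which together cover $\bar x\bar z$;
\item a nonempty $\emptyset$-definable set $P$ of $T_0^{\eq}$, and a formula $\varphi(\bar x,y)$ of $T_0^{\eq}$ implying that the $x_i$ are distinct.
\end{itemize}
Write $\Gamma_I$ for the set of edges contained in $\bar x_I\bar z$. We require for every $b\in P$:
\begin{enumerate}
\item[(C1)] $\varphi(\bar x,b)$ has rank $w(\Gamma)$ and degree $1$, and $b$ is a canonical base of its generic type $p_b$;
\item[(C2)] $\rk(\bar c/b\bar c_I)<w(\Gamma)-w(\Gamma_I)$ for every realization $\bar c$ of $\varphi(\bar x,b)$ and every $\emptyset\ne I\subsetneq\{1,\dots,n\}$.
\end{enumerate}
The \emph{length} of $\alpha$ is $n_\alpha=n$. We put $\rho(\alpha)=m+\rk(P)$.
\end{definition}

For $\bar c$ generic, (C1) and (C2) give
\begin{equation}\label{proper}
\rk(\bar c_I/b)>w(\Gamma_I)\qquad\text{for }\emptyset\ne I\subsetneq\{1,\dots,n\}.
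\end{equation}

\begin{definition}
An \emph{instance} of $\alpha$ in a structure $A$ is a triple $\bi=(\alpha,b,\bar a)$, where $\bar a$ is an $m$-tuple of distinct points of $A$ and $b\in P$. The parameter $b$ is taken from the ambient model of $T_0$. The instance is \emph{over} $F\subseteq A$ if $\bar a\subseteq F$ and $b\in\acl_0^{\eq}(F)$.

A \emph{solution} of $\bi$ is a tuple $\bar c$ from $A$, disjoint from $\bar a$, such that $\varphi(\bar c,b)$ holds and all the edges $\Gamma(\bar c,\bar a)$ are present. It is \emph{free over} $Y\supseteq\bar a$ if it realizes $p_b|Yb$ and $\Gamma(\bar c,\bar a)$ are the only edges of $Y\bar c$ that meet $\bar c$. In that case $\bar c\cap Y=\emptyset$.

If $F$ is closed and $\bi$ is over $F$, then $F[\bi]$ denotes the structure obtained from $F$ by adjoining a solution free over $F$.
\end{definition}

The structure $F[\bi]$ is unique up to isomorphism over $F$. Its set $C$ of new points is \emph{primitive} over $F$: we have $\delta(C/F)=0$, and $\delta(C'/F)>0$ for $\emptyset\ne C'\subsetneq C$ by \eqref{proper}. In particular $F\le F[\bi]$. The next lemma is the converse.

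\begin{lemma}\label{coding}
Let $D\le E$ be closed. Let $C\subseteq E-D$ be minimal among the nonempty finite sets with $\delta(C/D)=0$. Then $DC=D[\bi]$ for some instance $\bi$ over $D$.
\end{lemma}

\begin{proof}
Let $\bar c$ enumerate $C$, let $\Gamma$ be the pattern of the edges of $DC$ that meet $C$, and let $\bar a$ enumerate their points in $D$. As $D$ is closed, $w(\Gamma)=\rk(C/D)\ge1$. Each $c\in C$ lies on one of these edges, since otherwise $C-\{c\}$ would contradict minimality.

Let $b$ be a canonical base of the stationary $T_0$-type of $\bar c$ over $D$. By minimality, $\bar c$ satisfies the inequalities in (C2). Choose $\varphi(\bar x,b)$ in the type of $\bar c$ over $b$, of rank $w(\Gamma)$ and degree $1$, and implying that the $x_i$ are distinct. By definability of rank we can strengthen it so that, for each $I$, all its fibres over $\bar x_I$ have rank less than $w(\Gamma)-w(\Gamma_I)$. By the DMP these properties hold throughout a $\emptyset$-definable set $P\ni b$.

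Distinct conjugates $b',b''$ of $b$ satisfy the definable condition that $\varphi(\bar x,b')\wedge\varphi(\bar x,b'')$ has rank less than $w(\Gamma)$. By compactness we can shrink $P$ so that any two distinct elements of $P$ satisfy it. Then each $b'\in P$ is a canonical base of $p_{b'}$.
\end{proof}

\begin{lemma}\label{count}
Suppose $\emptyset\le F\le G$. Let $\bar c_1,\dots,\bar c_N$ be pairwise disjoint solutions in $G$ of $\bi=(\alpha,b,\bar a)$, and put $\rho=\rho(\alpha)$.
\begin{enumerate}[(1)]
\item For all but at most $\rk(b\bar a/F)\le\rho$ indices $i$, either $\bar c_i\subseteq F$ or $\bar c_i$ is free over $F\bar a\bar c_1\dots\bar c_{i-1}$. In particular, if $\bi$ is over $F$, then every solution lies in $F$ or is free over $F$.
\item If $\bi$ is not over $F$, then at most $2\rho$ of the $\bar c_i$ lie in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $F_i=F\bar a\bar c_1\dots\bar c_{i-1}$ and $\epsilon_i=\rk(\bar c_i/F_ib)-w(\bar c_i/F_i)$. Then
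\[0\le\delta(\bar a\bar c_1\dots\bar c_N/F)\le\rk(b\bar a/F)+\sum_i\epsilon_i.\]
Note that $\bar c_i\cap F_i=\bar c_i\cap F$. If $\bar c_i\subseteq F$, then $\epsilon_i=0$. If $\bar c_i$ meets $F$ but does not lie in it, then $\epsilon_i<0$ by (C2). If $\bar c_i$ is disjoint from $F$, then $\epsilon_i\le0$ by (C1), with equality only if $\bar c_i$ is free over $F_i$. The claim follows.

(2) Suppose some point of $\bar a$ is outside $F$. Each solution inside $F$ gives its own edge through that point, contained in $F\bar a$. Since $\delta(\bar a/F)\ge0$, there are at most $m\le\rho$ such solutions.

Otherwise $b\notin\acl_0^{\eq}(F)$. Apply (1), with $\emptyset$ in place of $F$, to the solutions inside $F$. All but $\rho$ of them form a Morley sequence in $p_b$ over $b$. If a term were independent from $b$ over the set $Y$ of earlier terms, then $p_b$ would not fork over $Y$. That would put $b$ in $\acl_0^{\eq}(Y)\subseteq\acl_0^{\eq}(F)$. So each term lowers the rank of $b$, and there are at most $\rk(b)\le\rho$ terms.
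\end{proof}

Call a code \emph{slim} if $P$ is a single point, $\varphi$ says only that the $x_i$ are distinct, and each $e\in\Gamma$ has at most $w(e)+1$ entries in $\bar x$. We omit $b$ from instances of slim codes. A single edge of shape $\sigma$, with $t_\sigma$ entries $\bar z$ and the other entries $\bar x$, is a slim code. We need one further family.

\begin{lemma}\label{markers}
For each $m\ge t+1$ there are slim codes $\gamma$ of arbitrarily large length, with $m$ variables $\bar z$, such that:
\begin{enumerate}[(1)]
\item all edges of $\gamma$ are blocks;
\item distinct variables in $\bar z$ lie on different numbers of edges;
\item $F[\bi]\in\bK_0$ for every closed $F\in\bK_0$ and every instance $\bi$ of $\gamma$ over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N+\sum_{z_i\in Y}i$ copies of each $(t-1)$-element subset $Y$ of $\bar z$. There are at least three such subsets, so for large $N$ none of them accounts for half of the copies. We can then arrange the copies in a cycle $(Y_i:i\in\mathbb Z/\ell\mathbb Z)$ with $Y_i\ne Y_{i+1}$. Put $w=k-t$. The edges of $\gamma$ are the blocks
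\[e_i=Y_i\cup\{u_i,u_{i+1}\}\cup V_i\qquad(i\in\mathbb Z/\ell\mathbb Z),\]
where the $u_i$ are distinct new variables and the $V_i$ are disjoint sets of $w-1$ further variables. Let $\bar x$ list all the new variables.

Then $n=\ell w=w(\Gamma)$, and each edge has $w+1$ entries in $\bar x$. Any $j$ edges with $0<j<\ell$ cover at least $jw+1$ of the $\bar x$, which gives (C2). So $\gamma$ is a slim code. Interchanging $z_i$ and $z_{i+1}$ in the sets $Y$ shows that $z_{i+1}$ lies on more edges than $z_i$. This gives (2).

For (3), a new edge has only $t-1$ points in $F$, and two new edges share at most $t-1$ points. So (K1) is preserved.

Let $X\subseteq F[\bi]$ be finite. As $\delta(X)\ge\delta(X\cap F)$, (K0) holds for $X$ if $|X\cap F|\ge s$. Otherwise we are in situation (II), and $X\cap F$ has at most $t-1$ points and contains no edge. If $X$ contains no edge, then $\delta(X)=|X|$. If it contains $j\ge1$ edges, then each of them meets $F$ exactly in $X\cap F$. So no two are consecutive, and they are disjoint outside $F$. Hence $\delta(X)\ge(t-1)+j(w+1)-jw\ge t\ge s$.
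\end{proof}

\section{The Class $\bK_\mu$}\label{class}

\begin{notation}\label{theta}
Fix $J\subseteq\omega$. We list quantifier-free $L$-formulas $\theta_j(z_1,\dots,z_{m_j})$, with $m_j\ge t+1$, as follows. The $\theta_{2j}$ run through all such formulas, in an order independent of $J$. The formula $\theta_{2j+1}(z_1,\dots,z_{t+1})$ is ``true'' if $j\in J$ and ``false'' otherwise.

Independently of $J$, choose codes $\gamma_j$ as in Lemma~\ref{markers}, with $m=m_j$ and with strictly increasing lengths. We call them \emph{markers}, and we put $\nu_j=5m_j+\lambda$. Note that $\rho(\gamma_j)=m_j$.
\end{notation}

\begin{definition}
Enumerate all codes as $\alpha_0,\alpha_1,\dots$, and choose integers with
\begin{equation}\label{growth}
\mu(\alpha_i)>5\rho(\alpha_i)+\lambda+i+\sum_{j<i}\mu(\alpha_j).
\end{equation}
For an instance $\bi=(\alpha,b,\bar a)$, put $\mu(\bi)=\nu_j$ if $\alpha=\gamma_j$ and $\theta_j(\bar a)$ fails. In all other cases put $\mu(\bi)=\mu(\alpha)$. Thus
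\[5\rho(\alpha)+\lambda\le\mu(\bi)\le\mu(\alpha).\]
Let $\bK_\mu$ consist of the structures in $\bK_0$ that satisfy:
\begin{enumerate}
\item[(K2)] each instance $\bi$ has at most $\mu(\bi)$ pairwise disjoint solutions.
\end{enumerate}
\end{definition}

By quantifier elimination for $T_0$, the class $\bK_\mu$ is universally axiomatizable. It contains the closure of each of its members, because passing to the closure adds no edges and hence no solutions.

\begin{lemma}\label{overflow}
Let $F\in\bK_\mu$ be closed, let $\bi=(\alpha,b,\bar a)$ be over $F$, and let $G=F[\bi]$, with new points $C$. Suppose an instance $\bj=(\beta,b',\bar a')$ has $\mu(\bj)+1$ pairwise disjoint solutions in $G$. Then one of the following holds.
\begin{enumerate}[(A)]
\item $\bj$ is over $F$. Exactly $\mu(\bj)$ of these solutions lie in $F$, and the remaining one enumerates $C$ and is free over $F$. The tuple $\bar a'$ enumerates $\bar a$, and $b'$ is interdefinable with $b$. After a permutation of $\bar x$, the instances $\bi$ and $\bj$ prescribe the same edges and the same generic type.
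\item $\bj$ is not over $F$. All but at most $3\rho(\beta)$ of these solutions lie in $C$. In particular, more than $2\rho(\beta)$ of them do.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\bj$ is over $F$. Since $F\in\bK_\mu$, some solution $\bar c'$ is not in $F$. By Lemma~\ref{count}(1) it is free over $F$, so $\delta(\bar c'/F)=0$. By primitivity it enumerates $C$, and so the other solutions lie in $F$. Both instances now describe the edges meeting $C$ and the stationary type of $C$ over $F$, which gives the rest of (A).

If $\bj$ is not over $F$, then Lemma~\ref{count} shows that at most $3\rho(\beta)$ of the solutions meet $F$. This is (B).
\end{proof}

\begin{lemma}[Amalgamation]\label{amalgam}
Let $D\le M\in\bK_\mu$, with $D$ and $M$ closed, and let $\bi$ be over $D$. If $D[\bi]\in\bK_\mu$ and $M[\bi]\notin\bK_\mu$, then $D[\bi]$ embeds over $D$ onto a strong subset of $M$.
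\end{lemma}

\begin{proof}
Write $G=M[\bi]=MC$ and $E=D[\bi]=DC$. All edges meeting $C$ lie in $E$, and $C$ is independent from $M$ over $D$. Hence $\delta(X/E)=\delta(X/D)$ for finite $X\subseteq M$, and so $E\le G$. As $\delta(C/D)=0$, any copy of $E$ over $D$ in $M$ is strong. So it suffices to find one.

First, $G$ satisfies (K0). For finite $X$ with $|X\cap M|\ge s$, this follows from $\delta(X)\ge\delta(X\cap M)$. Otherwise we are in situation (II), and $X\cap M$ contains no edge. Then $\delta(X)=\delta(X\cap E)+|X-E|\ge\min(|X|,s)$.

\smallskip\noindent\textbf{Case 1.} (K1) fails at a frame $f$.

Both $M$ and $E$ satisfy (K1), so $f$ is filled by an edge $e\not\subseteq M$ and by an edge $e'\not\subseteq E$. Then $e\subseteq E$ and $e'\subseteq M$, so the points of $f$ lie in $D$. Thus $|e\cap C|\le w(e)$, and $\delta(e\cap C/D)\le0$. By primitivity, $C=e-D$ consists of $w(e)$ points independent over $D$, and $e$ is the only edge meeting $C$. Likewise $D\le M$ forces $e'-D$ to consist of $w(e)$ points independent over $D$, with $e'$ the only edge of $De'$ outside $D$. So $De'$ is a copy of $E$.

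\smallskip\noindent\textbf{Case 2.} (K2) fails at $\bj=(\beta,b',\bar a')$.

Fix $\mu(\bj)+1$ disjoint solutions and apply Lemma~\ref{overflow}. In alternative (A), $\bj$ is over $D$. As $E\in\bK_\mu$, one of the solutions is not in $E$. It therefore lies in $M$ but not in $D$. By Lemma~\ref{count}(1) it is free over $D$, and so it gives a copy of $E$.

We show that (B) cannot occur. In (B), more than $2\rho(\beta)$ solutions lie in $E$. Since $E\le G$, Lemma~\ref{count}(2) shows that $\bj$ is over $E$. As $E\in\bK_\mu$, some solution $\bar c'$ is not in $E$. It is then free over $E$, and so lies in $M-D$. Its edges do not meet $C$, so $\bar a'\subseteq D$. Also $\bar c'$ realizes $p_{b'}|Eb'$ and is independent from $E$ over $D$, so $b'\in\acl_0^{\eq}(D)$. Hence $\bj$ is over $M$, contrary to (B).
\end{proof}

\begin{definition}
The models of $T_\mu$ are the $M\in\bK_\mu$ such that $M\models T_0$, and $M[\bi]\notin\bK_\mu$ for every instance $\bi$ over $M$.
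\end{definition}

\begin{lemma}\label{axioms}
These conditions are expressed by a consistent set of $\forall\exists$-sentences.
\end{lemma}

\begin{proof}
Fix $\alpha=\alpha_i$, of length $n$. We claim that finitely many axioms of $\bK_\mu$ decide whether $G=F[\bi]$ is in $\bK_\mu$, for all closed $F\in\bK_\mu$ and all instances $\bi$ of $\alpha$ over $F$.

A set violating (K0) has fewer than $s$ points in $F$. So this can happen only in situation (II), and the set has fewer than $s+n$ points and contains only new edges. A violation of (K1) concerns one of the shapes occurring in $\alpha$.

Suppose (K2) fails at an instance $\bj=(\beta,b',\bar a')$. By Lemma~\ref{overflow} some solution consists of new points, so $n_\beta\le n$. Only finitely many markers are this short. Suppose then that $\beta=\alpha_j$ is not a marker and $j>\max(i,n)$. Alternative (B) allows at most $3\rho(\beta)+n<\mu(\beta)$ solutions, so (A) holds. By Lemma~\ref{count}(1), applied with $\emptyset\le G$, at least $\mu(\beta)+1-\rho(\beta)>\mu(\alpha)$ of the solutions realize $p_{b'}|b'$. After a permutation they are solutions of $\bi$. So (K2) fails at $\bi$ as well. This proves the claim.

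Thus $M[\bi]\notin\bK_\mu$ says that $M[\bi]$ satisfies a fixed existential sentence. Split this sentence into cases, according to which of its variables denote which new points. The edges through new points are given by $\Gamma$. The $L_0$-formulas involving new points can be replaced by their $p_b$-definitions, which are uniform in $b$ because rank is definable. Representing $b$ by a real tuple and eliminating quantifiers in $T_0$, we obtain an existential condition on $(b,\bar a)$ in $M$. Since $T_0$ is also $\forall\exists$-axiomatizable, so is $T_\mu$.

For consistency, start with a countable model of $T_0$ without edges. Build an $\omega$-chain in which every instance over a member of the chain is considered infinitely often. When $\bi$ is considered at $M_n$, let $M_{n+1}$ be the closure of $M_n[\bi]$ if $M_n[\bi]\in\bK_\mu$. Otherwise let $M_{n+1}=M_n$. By (K2), each $\bi$ eventually satisfies $M_n[\bi]\notin\bK_\mu$. If $M$ is the union of the chain, then $M_n[\bi]$ embeds in $M[\bi]$. So $M\models T_\mu$.
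\end{proof}

From now on, $\acl$ without a subscript refers to $T_\mu$. Strongness of a finite set is expressed by universal formulas. So $\icl$ and $d$ are unchanged in elementary extensions.

\begin{lemma}\label{algebraic}
In a model of $T_\mu$, if $X$ is finite and $d(a/X)=0$, then $a\in\acl(X)$.
\end{lemma}

\begin{proof}
Work in a monster model. The set $\icl(X)$ is finite and invariant over $X$, so $D=\acl_0(\icl(X))$ lies in $\acl(X)$. Put $E=\acl_0(\icl(Xa))$, so that $\delta(E)=\delta(D)$. If $E\ne D$, then Lemma~\ref{coding} gives an instance $\bi$ over $D$ with a solution $\bar c\subseteq E$ free over $D$.

For any such solution, $D\bar c$ is strong. So by Lemma~\ref{count}(1), two solutions free over $D$ are disjoint or enumerate the same set. By (K2) there are only finitely many of them, and hence $\bar c\subseteq\acl(D)$. Replace $D$ by $\acl_0(D\bar c)$ and repeat. After finitely many steps we reach $E$.
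\end{proof}

\begin{conclusion}\label{sm}
$T_\mu$ is complete, strongly minimal and model complete. Isomorphisms between strong subsets of its models are elementary, and $d$ is the dimension function of $\acl$.
\end{conclusion}

\begin{proof}
Let $M\models T_\mu$ be $\omega$-saturated. Let $D\le M$ and $D\le E\in\bK_\mu$, with $D$ and $E$ small. We show by induction on $\rk(E/D)$ that $E$ embeds over $D$ onto a strong subset of $M$.

Suppose some nonempty finite $C\subseteq E-D$ has $\delta(C/D)=0$, and take $C$ minimal. Then $DC\le E$. By Lemmas~\ref{coding} and~\ref{amalgam}, $DC$ embeds strongly in $M$ over $D$. If there is no such $C$ and $E\ne D$, then any $a\in E-D$ satisfies $\delta(a/D)=1$ and $Da\le E$. By saturation and Lemma~\ref{algebraic}, some $a'\in M$ has $d(a'/D)=1$. Then $Da\cong Da'\le M$. In either case we extend the embedding to closures by Fact~\ref{basic}(3), and apply the induction hypothesis.

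Hence the isomorphisms between small strong subsets of two $\omega$-saturated models form a back-and-forth system. It is nonempty, since $\acl_0(\emptyset)$ is strong and has no edges. So $T_\mu$ is complete and these maps are elementary. A strong set is a directed union of finite strong sets, so all isomorphisms between strong sets are elementary.

In particular, all $a$ with $d(a/D)=1$ have the same type over a small strong $D$. All other points are algebraic over $D$ by Lemma~\ref{algebraic}. This gives strong minimality and the statement about $d$. Model completeness follows from Lemma~\ref{axioms} and Fact~\ref{facts}(4).
\end{proof}

To obtain a design we must fill \emph{every} frame, including those whose points do not form a strong set. The next lemma says that slim codes are unblockable in the sense of \cite{AM}.

\begin{lemma}\label{slim}
In Lemma~\ref{overflow}, suppose that $\alpha$ is slim and that $G$ satisfies \textup{(K1)}. Then alternative \textup{(A)} holds.
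\end{lemma}

\begin{proof}
Suppose (B) holds, and let $N>\rho(\beta)$ of the solutions lie in $C$. Write $\Gamma'$ for the edges of $\beta$. Since $C$ is independent over $F$,
\[Nn_\beta\le\rk(b'/F)+Nw(\Gamma')\le\rho(\beta)+Nw(\Gamma').\]
Hence $w(\Gamma')=n_\beta$. So $p_{b'}$ is the type of $n_\beta$ independent points, and $b'\in\acl_0^{\eq}(\emptyset)$. As $\bj$ is not over $F$, the tuple $\bar a'$ meets $C$.

Take a solution $\bar c'\subseteq C$, and an edge $e\in\Gamma'(\bar c',\bar a')$ through a point of $\bar a'\cap C$. By slimness, $e$ has at most $w(e)+1$ points in $C$. So it has at most $w(e)$ points in $\bar c'$. By \eqref{proper}, applied to $\beta$, these points must be all of $\bar c'$. Thus $n_\beta\le w(e)\le w(\Gamma')=n_\beta$.

It follows that $\Gamma'$ is a single edge, of some shape $\sigma$, with exactly $t_\sigma$ entries in $\bar z$. The $\mu(\bj)+1>\lambda_\sigma$ disjoint solutions then give distinct edges filling one frame. This contradicts (K1).
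\end{proof}

\begin{lemma}\label{frames}
If $M\models T_\mu$, then each frame of shape $\sigma$ in $M$ is filled by exactly $\lambda_\sigma$ edges. In particular, $(M,R)$ is a $t$-$(\infty,k,\lambda)$ design.
\end{lemma}

\begin{proof}
Suppose a frame $f$ is filled by fewer edges. Let $\bi$ be the instance of a one-edge slim code that adds an edge filling $f$.

Then $M[\bi]$ satisfies (K0), because a set containing the new edge has at least $t_\sigma\ge s$ points in $M$. It also satisfies (K1). Indeed, a frame filled by the new edge either contains a new point, or is a $G_\sigma$-translate of $f$ and so is filled by the same edges as $f$.

As $M[\bi]\notin\bK_\mu$, (K2) fails at some $\bj$. By Lemma~\ref{slim}, alternative (A) holds. The $\mu(\bj)\ge\lambda_\sigma$ solutions in $M$ give distinct edges filling $f$, a contradiction.
\end{proof}

\begin{lemma}\label{read}
Let $M\models T_\mu$, and let $\bar a$ be an $m_j$-tuple of distinct points of $M$. Then $M\models\theta_j(\bar a)$ if and only if $\bi=(\gamma_j,\bar a)$ has more than $\nu_j$ pairwise disjoint solutions in $M$.
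\end{lemma}

\begin{proof}
If $\theta_j(\bar a)$ fails, (K2) allows at most $\nu_j$ solutions. Suppose it holds. By Lemma~\ref{markers}(3), $M[\bi]\in\bK_0$. So (K2) fails in $M[\bi]$ at some $\bj=(\beta,b',\bar a')$, and Lemma~\ref{slim} gives alternative (A). The $\mu(\bj)$ solutions of $\bj$ in $M$ are, after a permutation, solutions of $\bi$. It remains to see that $\mu(\bj)>\nu_j$.

If $\beta$ is a marker, then $\beta=\gamma_j$ because the lengths agree, and $\bar a'=\bar a$ by Lemma~\ref{markers}(2). So $\theta_j(\bar a')$ holds. Thus, whether or not $\beta$ is a marker, $\mu(\bj)=\mu(\beta)$. Since $\rho(\beta)\ge|\bar a'|=m_j$, inequality \eqref{growth} gives $\mu(\beta)>5m_j+\lambda=\nu_j$.
\end{proof}

\begin{conclusion}\label{reduct}
Modulo $T_\mu$, every $L$-formula is equivalent to an existential $\tau$-formula. Different sets $J$ give different $\tau$-reducts.
\end{conclusion}

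\begin{proof}
The solutions of a marker are described by inequations and by $R$ alone. So Lemma~\ref{read} gives an existential $\tau$-definition of each $\theta_j$ on tuples of distinct points. Any quantifier-free $L$-formula reduces to these, by distinguishing the equality patterns of its variables and adding existentially quantified distinct dummy variables. Model completeness extends this to all formulas.

The $\tau$-sentence saying that some instance of $\gamma_{2j+1}$ has more than $\nu_{2j+1}$ disjoint solutions does not depend on $J$. It holds exactly when $j\in J$.
\end{proof}

\section{Imaginaries and Flatness}\label{imag}

Let $\MM$ be a monster model of $T_\mu$. Types in this section are types of $T_\mu$.

\begin{lemma}\label{wei}
$T_\mu$ has weak elimination of imaginaries.
\end{lemma}

\begin{proof}
In situation (I) this is Fact~\ref{facts}(1). So consider situation (II).

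Let $p$ be a complete type over $\MM$, realized by $\bar a$ in an elementary extension. There $\MM$ is algebraically closed and hence strong. The set $C=\icl(\MM\bar a)-\MM$ is finite. Since $\delta(C/\MM)\ge0$, only finitely many edges of $\MM C$ meet $C$. Let $B(p)$ be the finite set of points of $\MM$ that lie on one of these edges or occur in $\bar a$. It depends only on $p$, and $B(gp)=gB(p)$ for $g\in\Aut(\MM)$.

If $g$ fixes $B(p)$ pointwise, then $g\cup\mathrm{id}_C$ is an automorphism of the strong set $\MM C$ which fixes $\bar a$. It is elementary by Conclusion~\ref{sm}, so $gp=p$.

Now let the imaginary $e$ be the class $Z$ of a $\emptyset$-definable equivalence relation. Let $B$ be the union of the sets $B(p)$, where $p$ ranges over the finitely many global types of maximal Morley rank in $Z$. An automorphism fixing $e$ permutes these types, so it fixes $B$ setwise. If $g$ fixes $B$ pointwise, then $Z$ and $gZ$ belong to a common type. So they meet, and $ge=e$.
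\end{proof}

\begin{lemma}\label{ei}
If $s\le2$, then $T_\mu$ has elimination of imaginaries.
\end{lemma}

\begin{proof}
Given $e$, take $B$ as in the definition of weak elimination, enumerated by $\bar b=(b_1,\dots,b_n)$. If $n\le1$, then $\bar b$ is interdefinable with $e$. Suppose $n\ge2$, and let $H\le\Sym(n)$ be the group induced on $\bar b$ by $\Aut(\MM/e)$. An automorphism $g$ fixes $e$ if and only if $g\bar b$ is an $H$-permutation of $\bar b$.

By Lemma~\ref{frames}, exactly one edge of shape $(n,H)$ has $\bar b$ in its first $n$ places. The group of this shape fixes the last $n$ places. So there is a unique $\bar c$ with $R_{n,H}(\bar b,\bar c)$.

If $g$ fixes $e$, then $R_{n,H}(g\bar b,g\bar c)$ implies $R_{n,H}(\bar b,g\bar c)$, and so $g\bar c=\bar c$. Conversely, suppose $g\bar c=\bar c$. Then $(\bar b,\bar c)$ and $(g\bar b,\bar c)$ agree in their last $n$ places, so by (K1) they belong to the same edge. Thus $g\bar b$ is an $H$-permutation of $\bar b$, and $g$ fixes $e$. Hence $e$ and $\bar c$ are interdefinable.
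\end{proof}

The next argument is that of \cite[Lemma 15]{Hr93}.

\begin{lemma}\label{flat}
If $T_0$ is disintegrated, then $T_\mu$ is flat.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_n$ be algebraically closed and finite-dimensional. Choose a small $D\le\MM$ containing a basis of every $E_S$. Put $D_i=D\cap E_i$ and $D_S=D\cap E_S$. These sets are small and strong, so $\delta(D_S)=d(E_S)$.

Since $T_0$ is disintegrated, unions of closed sets are closed, and $\rk$ counts the classes of $T_0$-interalgebraic non-algebraic points. So $\rk$ obeys inclusion-exclusion on the $D_i$. The alternating sum of the weights counts once each edge that lies in some $D_i$, and it counts no other edge. Therefore
\[\sum_{S\ne\emptyset}(-1)^{|S|+1}d(E_S)\ge\delta\Big(\bigcup_iD_i\Big)\ge d\Big(\bigcup_iD_i\Big)=d\Big(\bigcup_iE_i\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{transitive}]
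Let $T$ be the $\tau$-reduct of $T_\mu$, using situation (I) for Theorem~\ref{main} and situation (II) for Theorem~\ref{transitive}. By Conclusion~\ref{reduct}, $T$ is model complete and has the same $\emptyset$-definable relations as $T_\mu$, and varying $J$ gives $2^{\aleph_0}$ such theories. In particular $T$ defines $T_0$. It is a complete strongly minimal theory of designs by Conclusion~\ref{sm} and Lemma~\ref{frames}. Lemmas~\ref{wei}--\ref{flat} give the statements on imaginaries and flatness.

In situation (II), (K0) shows that any $s$ distinct points have dimension $s$. Two independent $s$-tuples in a model of a strongly minimal theory are conjugate under an automorphism of that model. So every model is $s$-transitive.
\end{proof}

\section{Further Context}\label{further}

We have seen that flat designs exist for all parameters, that designs defining a field exist for all parameters, and that disintegrated ones never exist. In the locally modular case, the answer depends on the block size. We use the following known results.

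\begin{fact}\label{groups}\mbox{}
\begin{enumerate}[(1)]
\item \textup{(\cite{Hr87}; \cite[Chapters 4 and 5]{Pi96})} Let $\MM$ be a saturated, locally modular, non-disintegrated strongly minimal structure. Over a suitable $M_0\prec\MM$ of small cardinality, containing any given finite set, there is a strongly minimal abelian group $A$ in $\MM^{\eq}$ with the following properties. Each point of $\MM-M_0$ is interalgebraic over $M_0$ with an element of $A$. The quotient $A/A(M_0)$ is a vector space over a division ring $\Delta$, algebraic closure over $M_0$ induces the linear span on it, and $\Aut(\MM/M_0)$ acts on it linearly.
\item \textup{(\cite{Am})} A finite subgroup of the multiplicative group of a division ring is cyclic in positive characteristic. In characteristic $0$ it is solvable or isomorphic to $\mathrm{SL}_2(5)$.
\item \textup{(The classification of finite $2$-transitive groups; \cite[\S7.7]{DM})} Let $G$ be $2$-transitive of degree $n$, where neither $n$ nor $n-1$ is a prime power. Then the socle of $G$ appears in the following table, and its point stabilizer has the group on the right as a section.
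\[
\begin{array}{|c|c|c|}
\hline
\text{Socle}&n&\text{Section}\\ \hline
A_n&n\ge15&A_{n-1}\\
\mathrm{PSL}_r(q),\ r\ge3&(q^r-1)/(q-1)&\mathrm{PSL}_{r-1}(q)\\
\mathrm{Sp}_{2r}(2),\ r\ge3&2^{2r-1}\pm2^{r-1}&\Omega^{\pm}_{2r}(2)\\
A_7&15&\mathrm{PSL}_3(2)\\
M_{22}&22&\mathrm{PSL}_3(4)\\
\mathrm{HS}&176&\mathrm{PSU}_3(5)\\
\mathrm{Co}_3&276&\mathrm{McL}\\ \hline
\end{array}
\]
\end{enumerate}
\end{fact}

\begin{theorem}\label{modular}
For $k\ge3$, there is a locally modular strongly minimal Steiner $k$-system if and only if $k$ or $k-1$ is a prime power. More generally, if an $S(t,k)$ is definable on the universe of a locally modular strongly minimal structure, then $k-t+2$ or $k-t+1$ is a prime power.
\end{theorem}

\begin{proof}
Infinite-dimensional affine and projective spaces over $\mathbb F_q$ are strongly minimal and locally modular. Their lines have $q$ and $q+1$ points respectively. It remains to prove the second assertion. Put $n=k-t+2$.

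The structure is not disintegrated, as in Remark~\ref{sharp}(1). Take $\MM$, $M_0$, $A$ and $\Delta$ as in Fact~\ref{groups}(1), with the system defined over $M_0$. Choose $t-2$ points of $M_0$, and two further points independent over $M_0$. Let $\ell$ be the block through these $t$ points, with the first $t-2$ removed.

Any two points of $\ell$ determine $\ell$ over $M_0$, so they are independent over $M_0$. Thus the points of $\ell$ correspond to $n$ distinct one-dimensional subspaces of a two-dimensional subspace $U$ of $A/A(M_0)$. Let $G\le\mathrm{GL}(U)$ be the group induced by the automorphisms that fix $M_0$ pointwise and $\ell$ setwise. It is finite, because a basis of $U$ is represented by elements algebraic over $M_0\ell$. By strong minimality, any two ordered pairs of distinct points of $\ell$ are conjugate over $M_0$, and a conjugating automorphism preserves $\ell$. So $G$ is $2$-transitive on the $n$ subspaces.

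Let $G_1$ be the stabilizer of one of them. It is triangular, so it maps to $\Delta^\times\times\Delta^\times$ with a kernel that embeds in $(\Delta,+)$. In positive characteristic, $G_1$ is therefore solvable. In characteristic $0$ the kernel is trivial. In both cases, Fact~\ref{groups}(2) shows that each perfect subgroup of $G_1$ embeds in $\mathrm{SL}_2(5)\times\mathrm{SL}_2(5)$.

The centre of this product has order $4$, and the perfect subgroups of the quotient $A_5\times A_5$ are isomorphic to $1$, $A_5$ or $A_5\times A_5$. Every perfect section of $G_1$ is a quotient of a perfect subgroup. So it has no nonabelian composition factor other than $A_5$, and the orders of its abelian composition factors have product at most $4$.

Suppose that neither $n$ nor $n-1$ is a prime power. The restriction on nonabelian factors excludes every entry of Fact~\ref{groups}(3) except $\mathrm{PSL}_3(q)$ with $q\le5$. These have degrees $7,13,21,31$, of which only $21$ is not prime. The point stabilizer in $\mathrm{PSL}_3(4)$ is the perfect group $2^4{:}\mathrm{SL}_2(4)$. The orders of its abelian composition factors have product $16$, a contradiction.
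\end{proof}

Theorem~\ref{main} covers all design parameters, but it retains one hypothesis on $T_0$. The DMP enters in Lemma~\ref{coding}, where it makes $\varphi(\bar x,b)$ have degree $1$ for all $b\in P$. Lemma~\ref{amalgam} needs this to know that any two free solutions have the same type. We have neither a replacement for this step nor a counterexample.

\begin{question}\label{question}
Is every strongly minimal theory in a countable vocabulary a reduct of a strongly minimal Steiner system?
\end{question}

\end{document}
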